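\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{acyclicity}[theorem]{Acyclicity Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}

\begin{document}
\title[Positive braids below the next-to-top term]{Knot Floer homology of positive braids below the next-to-top term}
\author{Claude}
\date{Autonomous unpublished manuscript}

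\begin{abstract}
Cheng and Hedden computed the knot Floer homology of a positive braid link in Alexander grading $g-1$. We treat the gradings $g-k$ for all $k$. For every $k\ge2$, the summand in Maslov grading $-1$ counts the taut curves meeting the braid diagram in $2k$ points. We give closed formulas for the entire group when $k$ is smaller than a connectivity number of the diagram, and for every positive braid when $k=2$. The latter answers a question of Cheng and Hedden. These results are deduced from a description of the full link Floer complex, with both sets of variables, of any non-split positive link.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Knot Floer homology \cite{OSknot,Ras} assigns to a link $L$ a vector space over $\F=\Z/2\Z$ with Maslov and Alexander gradings. Much of its known geometric content lies near the highest Alexander grading $g=g(L)$. For a fibered knot, for instance, the next-to-top term $\HFK(L,g-1)$ bounds the number of fixed points of the monodromy \cite{Ni}.

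Cheng and Hedden \cite[Theorem 1.1]{CH} computed this term for closures of positive braids. If such a link is non-split, with $|L|$ components and $p(L)$ prime factors, then
\begin{equation}\label{eq:CH}
\HFK(L,g-1)\cong\F^{p(L)+|L|-1}[-1],
\end{equation}
where $[i]$ indicates the Maslov grading, in the integral convention of \cite{OSlink}. Cheng \cite{Cheng} extended the calculation to fibered positive links, where a further summand in Maslov grading $0$ can appear. One step lower, Kubota \cite{Kubota} treated $\HFK(K,g-2)$ for diagonal knots and related it to tangle decompositions. However, a positive braid knot need not be diagonal \cite{CK}.

In this paper we extend \eqref{eq:CH} to the lower Alexander gradings. The product formula for split links \cite{OSknot} lets us assume that $L$ is non-split and non-trivial. Let $D$ be a diagram of $L$ as a closed positive $n$-braid in which each generator occurs at least twice. Our answer involves two kinds of curves in $D$.

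Regard $D$ as a $4$-valent graph. The \emph{weight} of a partition of the crossings into two (unordered) sets is half the number of edges joining the sets. The partition is a \emph{belt} if both sets are non-empty and connected, so that they are separated by a simple closed curve. A \emph{move} transfers one crossing to the other set. A belt is \emph{taut} if every partition reached from it by moves that never increase the weight is again a belt of the same weight.

Next, draw the $n$ concentric Seifert circles of $D$, and record each crossing by a \emph{rung} joining two of them. A \emph{hoop} is a simple closed curve separating the first circle from the last, and disjoint from both. Its \emph{weight} is the number of times it meets rungs plus half the number of times it meets circles. Set
\begin{align*}
t_k(D)&:=\text{the number of taut belts of weight $k$, up to weight-preserving moves},\\
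r(D)&:=\text{the smaller of $n$ and the least weight of a hoop},\\
q(L)&:=\text{the number of prime factors of $L$ of the form $T(2,m)$, $m\ge3$}.
\end{align*}

\begin{theorem}\label{main}
Let $L$ and $D$ be as above, and let $k\ge1$.
\begin{enumerate}
\item[(a)] $\HFK(L,g-k)$ is supported in Maslov gradings $-k,\dots,-1$, and
\[\dim\HFK_{-1}(L,g-k)=\begin{cases}t_1(D)+|L|&k=1,\\ t_k(D)&k\ge2.\end{cases}\]
\item[(b)] If $k<r(D)$, then $\HFK(L,g-k)\cong\F^{\binom{|L|}{k}}[-k]$.
\item[(c)] $\HFK(L,g-2)\cong\F^{t_2(D)}[-1]\oplus\F^{\binom{p(L)+|L|-1}{2}+q(L)}[-2]$.
\end{enumerate}
\end{theorem}

\noindent A prime positive braid link has a diagram with $r(D)\ge2$, so (b) and the connected sum formula contain \eqref{eq:CH}. The range in (b) is sharp: the standard diagram of the torus knot $T(n,m)$ has $r(D)=\min(n,m)$, and its Alexander polynomial begins $1-t+t^{\min(n,m)}$. The vanishing in non-negative Maslov gradings in (a) was observed in \cite[Lemma 2.3]{CK}.

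Part (c) gives an affirmative answer to \cite[Question 4.5]{CH}:

\begin{corollary}
If $K$ is a prime positive braid knot other than a $(2,m)$ torus knot, then $\HFK(K,g-2)\cong\F^{t_2(D)}[-1]$.
\end{corollary}

\noindent In particular, the coefficient of $t^{g-2}$ in $\Delta_K$ is $-t_2(D)$. Thus Ito's upper bound of $1$ for this coefficient (\cite{Ito}, see \cite[Proposition 4.1]{CK}) is attained only by $(2,m)$ torus knots. Part (a) has a purely diagrammatic consequence:

\begin{corollary}
For every $k$, the number $t_k(D)$ depends only on the link $L$.
\end{corollary}

Theorem \ref{main} comes from a description of the whole link Floer complex. Let $C$ be the set of crossings, and choose base points on the components $L_1,\dots,L_l$, all on one ray from the braid axis. Travel once around $L_i$ and trace a path from $0$ in $\R^C$, increasing the coordinate of a crossing by one when passing over it and decreasing it by one when passing under. Divide $\R^C$ by the subgroup generated by the endpoints of these $l$ paths (for a knot this subgroup is zero). The paths become loops $\gamma_1,\dots,\gamma_l$. For $\kk\in\Z_{\ge0}^l$, let $X_\kk$ be the Minkowski sum of $k_1$ copies of $\gamma_1$, $k_2$ copies of $\gamma_2$, and so on. It is a finite union of unit cubes. Let $X_\kk^-\subset X_\kk$ be the union of the sums with one summand fewer.

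\begin{theorem}\label{minkowski}
Up to a grading shift, the link Floer complex of the mirror of $L$ is quasi-isomorphic over $\F[U_1,V_1,\dots,U_l,V_l]$ to
\[\Big(\bigoplus_\kk C_*(X_\kk)[U_1,\dots,U_l],\ \ \partial+\sum_iU_i\gamma_i\Big).\]
Here $V_i$ acts by the inclusions that raise $k_i$ by one, and $\gamma_i$ acts by Pontryagin product with the loop $\gamma_i$. In particular,
\[\HFK_{-m}(L,g-k)\cong\bigoplus_{k_1+\dots+k_l=k}H^m(X_\kk,X_\kk^-;\F).\]
\end{theorem}

\noindent We prove a version for all connected positive diagrams, fibered or not (Theorem \ref{positive}). The proof starts from the local decomposition of a grid complex used for the cube of resolutions \cite{OScube} and the skein sequence \cite[Chapter 9]{OSS}. It passes through the Floer homology of a planar singular link, which for braid projections was studied in \cite{OScube,Man}, and uses the multi-grading of \cite{HO}. The answer resembles the lattice homology of algebraic links \cite{GN}.

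\subsection*{Organization} Section \ref{sec2} builds a cubical complex from a positive diagram. Section \ref{sec3} identifies it with the link Floer complex. Theorem \ref{main} is proved in Section \ref{sec4}, and Section \ref{sec5} lists some questions that remain.

\section{Positive Diagrams}\label{sec2}
Let $D$ be a connected positive diagram of $L=L_1\cup\dots\cup L_l$, viewed as a directed plane graph with vertex set $C\ne\emptyset$. At a crossing $v$ we write $a,b$ for the left and right incoming edges and $a',b'$ for the left and right outgoing edges, adding a subscript $v$ when needed. The overpass runs from $a$ to $b'$ and the underpass from $b$ to $a'$. A \emph{cycle} is a closed directed path without repeated vertices. As $D$ is Eulerian, it is strongly connected, and its cycles generate $H_1(D;\Z)$.

We think of an integer function on the edges of a directed graph as a distribution of chips, and call it a \emph{configuration} if it is non-negative. \emph{Firing} a vertex removes a chip from each incoming edge and adds one to each outgoing edge. Two functions have the same class in $H^1$ exactly when they differ by firing each vertex $u$ some number $h(u)\in\Z$ of times. The following facts are standard; compare \cite{FK}.

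\begin{lemma}\label{chips}
\textup{(i)} A class contains a configuration if and only if it is non-negative on every cycle. \textup{(ii)} Two configurations in the same class are joined by a sequence of configurations, each obtained from the previous one by firing a set of vertices simultaneously.
\end{lemma}
\begin{proof}
For (i), necessity is clear. For sufficiency, let $h(u)$ be the least number of chips on a directed path ending at $u$. For (ii), every edge entering the set on which $h$ is maximal carries a chip. Fire this set and repeat.
\end{proof}

Let $\Lambda=H^1(D;\Z)$, which is generated by the edges subject to $a+b=a'+b'$. Let $\Lambda_+$ be the semigroup generated by the edges, and put
\[z_v=b'_v-a_v=b_v-a'_v\in\Lambda.\]
Let $\Lambda'$ be the set of rational classes with a value in $\frac12+\Z$ on every cycle. This is a coset of $\Lambda$; it contains half the rotation number, computed with the four edges tangent at each crossing. Let $\mc P\subset\Lambda'$ consist of the classes positive on every cycle.

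A \emph{cube} is a pair $(f,T)$ with $f\in\Lambda'$ and $T\subset C$. It has dimension $|T|$ and faces $(f,T-v)$, $(f+z_v,T-v)$ for $v\in T$. Let $X$ be the complex of all cubes whose vertices lie in $\mc P$. For a cycle $Z$, the pairing $\langle z_v,Z\rangle$ is $-1$ if $Z$ contains $a_v$ and $a'_v$, and is non-negative otherwise. So if $w_T(Z)$ counts the $v\in T$ of the first kind, then
\begin{equation}\label{eq:ineq}
(f,T)\subset X\iff\langle f,Z\rangle\ge w_T(Z)+\tfrac12\ \text{ for every cycle }Z.
\end{equation}
Hence we can define operators on the cellular chains $C_*(X)=C_*(X;\F)$ by
\begin{gather*}
V_e(f,T)=(f+e,T),\\
o_v(f,T)=(f+a_v,T\cup v),\qquad u_v(f,T)=(f+a'_v,T\cup v),
\end{gather*}
with the last two equal to zero if $v\in T$. Let $\gamma_i$ be the sum of the $o_v$ for the overpasses of $L_i$ and the $u_v$ for its underpasses. Let $V_i=V_{e_i}$ for a chosen edge $e_i$ of $L_i$.

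\begin{lemma}\label{uncross}
If $(f,T)\subset X$ and $v\in T$, then $(f,T)$ is the image of a cube of $X$ under $o_v$ or $u_v$.
\end{lemma}
\begin{proof}
If not, there are cycles $Z_1,Z_2$ giving equality in \eqref{eq:ineq}, where $Z_1$ contains $a_v$ but not $a'_v$, and $Z_2$ contains $a'_v$ but not $a_v$. Draw parallel strands along the edges with multiplicities $Z_1+Z_2$, and join them at each vertex without intersections. This produces disjoint simple closed curves $Z'_j$. At most two strands pass through any vertex. If there are two, they are adjacent and coherently oriented, so they lie on different curves. Thus each $Z'_j$ is a cycle.

At each vertex this way of joining strands maximizes the number running from $a$ to $a'$, and at $v$ that number has gone up by one. Therefore
\[\textstyle\sum_j\langle f,Z'_j\rangle=w_T(Z_1)+w_T(Z_2)+1\le\sum_jw_T(Z'_j),\]
contradicting \eqref{eq:ineq}.
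\end{proof}

Now suppose that $D$ is a closed braid, running counterclockwise. Let $\omega$ be the sum of the edges meeting a fixed ray from the axis, and choose the $e_i$ among them. Every cycle meets the ray exactly once, so $\mc P=\frac12\omega+\Lambda_+$ by Lemma \ref{chips}. We drop $\frac12\omega$ from the notation.

By Lemma \ref{uncross}, every cube of $X$ is obtained from the vertex $0$ by a \emph{monomial}: a product of $V_e$'s and one of $o_v,u_v$ for each $v$ in some set $T$. The number of factors is the \emph{degree} of the cube. Sending an edge to its component and its position on the path of the introduction identifies $\Lambda$ with $\Z^l\oplus(\Z^C/\text{endpoints})$. The inverse sends the standard generators to the $e_i$ and the $z_v$. Hence $X$ is the disjoint union of the Minkowski sums $X_\kk$, and the operators $V_i,\gamma_i$ are those of Theorem \ref{minkowski}.

Each $e_i$ lies on a cycle and no cycle contains two of them. So \eqref{eq:ineq} shows that $C_*(X)$ is free over $\F[V_1,\dots,V_l]$, and that
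\begin{equation}\label{eq:hat}
\wh C:=C_*(X)/(V_1,\dots,V_l)=\textstyle\bigoplus_\kk C_*(X_\kk,X_\kk^-).
\end{equation}

Finally, we need to know when two monomials give the same cube. Form a directed graph $D^T$ from the Seifert circles and rungs by contracting the rungs not in $T$ and regarding each rung in $T$ as two opposite edges. Read $o_v$ as a chip on the rightward edge of the rung $v$, and $u_v$ as a chip on the leftward edge. Monomials then become configurations on $D^T$ with one chip on each rung.

\begin{lemma}\label{fence}
Two monomials with the same $T$ give the same cube if and only if their configurations have the same class in $H^1(D^T)$.
\end{lemma}
\begin{proof}
Firing the left end of a rung replaces $V_au_v$ by $V_{a'}o_v$, and firing the right end replaces $V_bo_v$ by $V_{b'}u_v$. Neither changes the cube, and nor does firing a crossing outside $T$. Conversely, use these firings to remove every $u_v$, allowing negative chips on the edges of $D$. If the cubes agree, the results differ by firings in $D$. Firing $v\in T$ in $D$ amounts to firing both ends of its rung.
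\end{proof}

\section{The Link Floer Complex of a Positive Link}\label{sec3}
The goal of this section is the following more general form of Theorem \ref{minkowski}.

\begin{theorem}\label{positive}
Let $D$ be a connected positive diagram of $L$ with at least one crossing. The link Floer complex of the mirror of $L$ is quasi-isomorphic over $\F[U_1,V_1,\dots,U_l,V_l]$ to $\big(C_*(X)[U_1,\dots,U_l],\ \partial+\sum U_i\gamma_i\big)$. Up to overall shifts, the cube $(f,T)$ has Maslov grading $|T|$ and Alexander gradings $\langle f,L_i\rangle$.
\end{theorem}

We begin by recalling what we need about grid diagrams \cite{MOS,MOST,OSS}. Take a grid of size $N$, with horizontal segments running from $X$ to $O$ beneath vertical segments running from $O$ to $X$. Give each square a weight in a commutative $\F$-algebra, equal to $1$ unless specified. Let $\partial$ count empty rectangles between grid states, each with the product of the weights it covers. The usual proof that $\partial^2=0$ gives
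\begin{equation}\label{eq:square}
\partial^2=\sum_{\text{rows and columns}}(\text{product of the weights in that row or column}).
\end{equation}
We give each $X$-marking its own variable as weight, and write $R$ for the polynomial ring on these $N$ variables. If the $O$'s on the $i$th component have weight $U_i$, the result is quasi-isomorphic to the link Floer complex, up to a grading shift. (The roles of the two markings are exchanged relative to \cite{MOS}; the symmetry of the link Floer complex \cite{OSlink} allows this.) If all markings have weight zero, the homology is $\HFK\otimes(\F[0]\oplus\F[-1])^{\otimes N-l}$. The Maslov grading is $M_\OO(\x)=\mc J(\x-\OO,\x-\OO)+1$, with $\mc J$ the bilinear form of \cite{MOST}.

\begin{lemma}\label{maslov}
With all markings of weight zero, the homology lies in Maslov gradings $\le0$ if the link is positive, and $\ge1-N$ if its mirror is positive.
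\end{lemma}
\begin{proof}
The second claim is dual to the first. For the first, we show that $\HFK_m(L_0)=0$ for $m>\nu$ whenever $L_0$ has a diagram with $\nu$ negative crossings. For knots this follows from the Kauffman state complex \cite{OSalt}, in which positive crossings contribute $0$ or $-1$ to the Maslov grading and negative crossings contribute $0$ or $1$.

Now induct on the number of components. Disconnected diagrams are handled by the product formula. Otherwise, insert a positive or negative crossing next to a crossing between two components. This gives links $L_\pm$ with fewer components and an exact sequence \cite{OSknot}
\[\HFK_{m+1}(L_-)\to\HFK_m(L_0)\to\HFK_m(L_+).\]
Its outer terms vanish for $m>\nu$.
\end{proof}

We also use the lemma of Peskine and Szpiro, combined with the Auslander--Buchsbaum formula \cite[Lemma 20.11, Theorem 19.9]{Eis}.

\begin{acyclicity}\label{acyclic}
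Let $F$ be a complex of finitely generated free modules over a polynomial ring over a field, lying in degrees $0,\dots,\lambda$. If its homology is supported in codimension at least $\lambda$, then $H_i(F)=0$ for $i>0$, and every associated prime of $H_0(F)$ has height $\lambda$.
\end{acyclicity}

\noindent{\bf A grid adapted to $D$:} Isotope $D$ in the plane into grid position, so that just after each crossing $v$ the two strands run side by side through four consecutive rows and columns as on the left below. They enter from beneath in the first two columns, turn at $O$'s placed in the squares NW and SE, and leave to the right in the top two rows.
\[
\begin{array}{|c|c|c|c|}\hline
&&X_{a'}&\\\hline &&&X_{b'}\\\hline X_b&&\mathrm{NW}&\mathrm{NE}\\\hline &X_a&\mathrm{SW}&\mathrm{SE}\\\hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|}\hline
&&X_{a'}&\\\hline &&&X_{b'}\\\hline &X_a&\mathrm{NW}&\mathrm{NE}\\\hline X_b&&\mathrm{SW}&\mathrm{SE}\\\hline
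\end{array}
\]
The four named squares form the \emph{block} of $v$, with center $x_v$. We call the left position of the $X$'s \emph{straight} and the right one \emph{swapped}. Swapping adds a negative crossing, and so does moving the $O$'s to NE and SW. Doing exactly one of these therefore smooths $v$, and doing both makes $v$ negative.

Let $\Gamma$ be the graph whose vertices are the blocks and the remaining $O$'s, with an edge for each $X$ running from the vertex in its column to the vertex in its row. Then $\Gamma$ is a subdivision of $D$.

Until the end of the section, the $O$'s outside the blocks have weight zero. At each crossing we choose a position and one of four \emph{types}:
\begin{itemize}
\item[$\bullet$] the block has weight zero, and we use only states containing $x_v$;
\item[$\circ$] the block has weight zero, and we use only states omitting $x_v$;
\item[$\nearrow$] only NE and SW have weight zero;
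\item[$\searrow$] only NW and SE have weight zero.
\end{itemize}
Type $\bullet$ does not depend on the position. It is the complex of the smaller grid in which the block is merged into one square of weight zero.

Fix the choices away from $v$. Let $\ms p_v,\ms q_v,\ms o_v,\ms u_v$ count rectangles that meet the block only in NW, SE, NE, SW respectively. The first two map $\circ$ to $\bullet$, and the last two map $\bullet$ to $\circ$. Type $\nearrow$ is the mapping cone of $\ms p+\ms q$, and type $\searrow$ is that of $\ms o+\ms u$. Regard the weights in the block as variables and expand \eqref{eq:square}. The linear terms show that these four maps are chain maps. In swapped position, the quadratic terms give homotopies
\begin{equation}\label{eq:homotopy}
\ms{po}\simeq V_a,\qquad\ms{pu}\simeq V_{a'},\qquad\ms{qo}\simeq V_{b'},\qquad\ms{qu}\simeq V_b,
\end{equation}
and the same for the compositions in the other order. In straight position $V_a$ and $V_b$ are exchanged. Likewise, maps at different crossings commute up to homotopy.

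Let $M$ be the Maslov grading for the $O$'s in position $\nearrow$ in every block, and put
\[h(\x)=M(\x)+N-1-\#\{v:x_v\notin\x\}.\]
All four maps preserve $h$. We grade each of our complexes as an iterated mapping cone: the grading of $\x$ is $h(\x)$ plus the number of cones in whose source it lies. By the formula for $M_\OO$, changing a block from $\nearrow$ to $\searrow$ adds $1$ to the Maslov grading if $x_v\in\x$, and subtracts $1$ otherwise. So if every type is $\nearrow$ or $\searrow$, our grading is the Maslov grading of that grid plus $N-1$.

\begin{lemma}\label{range}
Suppose that $s$ crossings have type $\bullet$, and that the rest are swapped of type $\searrow$. With all variables set to zero, the homology lies in gradings $0,\dots,N-1-s$.
\end{lemma}
\begin{proof}
Suppose that $H_i\ne0$, and consider a crossing of type $\bullet$. By \eqref{eq:homotopy}, the composition
\[H_i(\bullet)\xrightarrow{\ms o+\ms u}H_i(\circ)\xrightarrow{\ms p+\ms q}H_i(\bullet)\]
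is zero in either position. The two maps are not both surjective, so one of the two swapped cones has $H_i\ne0$. Repeating at all $s$ crossings, we reach a grid for the mirror of a positive link with $H_i\ne0$. Lemma \ref{maslov} gives $i\ge0$.

The maps are not both injective either, so one of the two straight cones has $H_{i+1}\ne0$. Repeating, we reach a grid for a positive link with $H_{i+s}\ne0$, whence $i+s\le N-1$.
\end{proof}

For $T\subset C$, let $G_T$ be the complex with every crossing swapped, of type $\circ$ on $T$ and of type $\bullet$ elsewhere.

\begin{proposition}\label{torsionfree}
The homology $H(G_T)$ lies in grading $0$, and every variable of $R$ acts on it injectively. Moreover, $H(G_\emptyset)$ has projective dimension at most $N-1-|C|$.
\end{proposition}
\begin{proof}
Extend scalars to the field $\F(\mu_v:v\in C)$, and modify type $\searrow$ by giving SW the weight $\mu_v$. We prove the first sentence for all complexes whose crossings are swapped and of type $\bullet$, $\circ$ or $\searrow$.

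Suppose first that no crossing has type $\circ$. Let $s$ have type $\bullet$, and put $\lambda=N-1-s$. Lemma \ref{range} still holds, because homology can only grow on setting $\mu_v=1$. The complex has an Alexander grading in which each variable has degree one. Cancelling unit entries of the differential therefore leaves a free complex in gradings $0,\dots,\lambda$.

Merge the blocks of type $\bullet$. The $\lambda+1$ squares of weight zero are the vertices of the graph $\Gamma'$ obtained from $\Gamma$ by smoothing the crossings of type $\searrow$. By \eqref{eq:square}, counting rectangles across one such square $y$ gives a null-homotopy of
\begin{equation}\label{eq:binomial}
\prod_{e\text{ into }y}V_e\ +\ c_y\prod_{e\text{ out of }y}V_e.
\end{equation}
Here $c_y$ equals $\mu_v$ and $\mu_v^{-1}$ at the two halves of a smoothed crossing $v$, and $1$ elsewhere. So the homology is supported on the common zeros of \eqref{eq:binomial}.

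Stratify these zeros by the set $E_0$ of edges whose variables vanish, and let $Y_0$ be the set of vertices meeting $E_0$. Each vertex of $Y_0$ has an outgoing edge in $E_0$, so $|E_0|\ge|Y_0|$. If every component of $\Gamma'$ meets $Y_0$, the equations at the vertices outside $Y_0$ have linearly independent exponent vectors. The stratum then has codimension at least $|E_0|+(\lambda+1-|Y_0|)\ge\lambda+1$.

If some component misses $Y_0$, multiplying its equations gives $\prod c_y=1$ over that component. Since $\Gamma$ is connected, the component must be all of $\Gamma'$. Then $E_0=\emptyset$, and the stratum has codimension $\lambda$. By Lemma \ref{acyclic}, the homology lies in grading $0$, has projective dimension at most $\lambda$, and has no associated prime containing a variable.

Now induct on the number of crossings of type $\circ$. At one of them, the exact triangle of the cone of $\ms o+\mu_v\ms u$ shows that $H(\circ)$ lies in grading $0$ and is an extension of $H(\searrow)$ by $H(\bullet)$. The claim follows.
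\end{proof}

\begin{proposition}\label{singular}
As an $R$-module, $H(G_\emptyset)\cong\F[\mc P]$, each variable acting as translation by its edge.
\end{proposition}
\begin{proof}
Merge every block into a single $O$, obtaining a grid of size $N'=N-|C|$, and fix a state $\x_0$. Any state $\x$ is joined to $\x_0$ by a domain with multiplicity zero at every $O$. This domain is unique up to differences of the row and column through an $O$. So its multiplicities at the $X$'s define $\deg\x\in H^1(\Gamma)=\Lambda$, and $H=H(G_\emptyset)$ is $\Lambda$-graded. By \eqref{eq:binomial}, inverting the variables turns $H$ into a graded, hence free, $\F[\Lambda]$-module. By Proposition \ref{torsionfree}, $H$ embeds in this module.

Let $Z$ be a cycle of $\Gamma$, with $|Z|$ edges. Let $\mathbb X^Z$ consist of the $X$'s on $Z$ and the $O$'s off $Z$. In the grid, $Z$ is drawn as an embedded curve, since it uses at most one of the two edges entering each block. Hence $(\OO,\mathbb X^Z)$ is a Heegaard diagram of an unlink, with each doubly marked square giving a split unknot. With all markings of weight zero, its homology is
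\[(\F_{0,-1}\oplus\F_{-1,0})^{\otimes|Z|-1}\otimes(\F_{0,0}\oplus\F_{-1,-1})^{\otimes N'-|Z|},\]
where the subscripts record $(M_\OO,M_{\mathbb X^Z})$. The group of lowest $M_\OO$ is one-dimensional, and on it $A_Z:=\frac12(M_\OO-M_{\mathbb X^Z})$ equals $\frac12(1-|Z|)$.

This unlink complex is obtained from $G_\emptyset$ by setting the variables on $Z$ to $0$ and the others to $1$. In particular $H\ne0$. Since $G_\emptyset$ is equivalent to a free resolution of $H$, the lowest group above is the corresponding specialization of $H$, which is non-zero by the graded Nakayama lemma. Thus $H/(V_e-1:e\notin Z)$ is cyclic. It follows that $H$ has rank one, so $H\cong\F[\mc M]$ for some $\mc M\subset\Lambda$. Since $A_Z(\x)=\langle\deg\x,Z\rangle+A_Z(\x_0)$, we also get
\begin{equation}\label{eq:min}
\min_{f\in\mc M}\langle f,Z\rangle=\tfrac12-\tfrac12|Z|-A_Z(\x_0).
\end{equation}

We claim that $A_Z(\x_0)$ is a linear function of $Z$. The difference $Y=\mathbb X^Z-\OO$ is linear in $Z$, and
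\[A_Z(\x_0)=\mc J(\x_0-\OO,Y)-\tfrac12\mc J(Y,Y).\]
For a square $P$, up to a fixed sign, $\mc J(P,Y)$ is the average of the winding numbers of $Z$ about the northeast and southwest corners of $P$ \cite[Section 2]{MOST}. The coefficients of $Y$ sum to zero. So in computing $\mc J(Y,Y)$ we may add a constant to the winding number, making it $1$ to the left of $Z$ and $0$ to the right. Each marking on $Z$ then contributes an amount determined by the directions in which $Z$ enters and leaves it. These directions do not depend on $Z$, which proves the claim.

By \eqref{eq:min}, after translating by a rational class we have $\mc M\subset\mc P$, and each cycle takes the value $\frac12$ somewhere on $\mc M$. Suppose that the finitely generated $\F[\Lambda_+]$-module $\F[\mc P]/H$ is non-zero, and let $\mathfrak p$ be a minimal prime of its support. It is homogeneous, so it corresponds to a face of the cone spanned by $\Lambda_+$. By Lemma \ref{chips}, each facet is cut out by a cycle $Z$. After inverting the monomials of that facet, both $H$ and $\F[\mc P]$ become the span of $\{f\in\Lambda':\langle f,Z\rangle\ge\frac12\}$. So the face of $\mathfrak p$ has codimension at least two.

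As $\Lambda$ has rank $|C|+1$, the height of $\mathfrak p$ in $R$ is at least $N'+1$. Proposition \ref{torsionfree} and the Auslander--Buchsbaum formula give $\operatorname{depth}H_{\mathfrak p}\ge2$. Also $\operatorname{depth}\F[\mc P]_{\mathfrak p}\ge1$. The quotient therefore has positive depth at $\mathfrak p$, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By \eqref{eq:homotopy} and Proposition \ref{torsionfree}, the product $\prod_{v\in T}\ms p_v$ embeds $H(G_T)$ in $\F[\mc P]$. Under these embeddings $\ms p_v$ is an inclusion, and \eqref{eq:homotopy} shows that $\ms q_v,\ms o_v,\ms u_v$ are the translations by $z_v,a_v,a'_v$. The maps $\ms p_v,\ms q_v$ force the image of $H(G_T)$ into the span of the $f$ with $(f,T)\subset X$. Using $\ms o_v,\ms u_v$, Lemma \ref{uncross} and induction on $|T|$ give the reverse containment. Hence $\bigoplus_TH(G_T)=C_*(X)$. Here $\sum_v(\ms p_v+\ms q_v)$ is the cellular boundary, $\ms o_v=o_v$ and $\ms u_v=u_v$.

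Let $\mc G$ be the complex of the grid with every crossing swapped, its $O$'s in position $\nearrow$, and the $O$'s on $L_i$ of weight $U_i$. It computes the link Floer complex of the mirror of $L$. An empty rectangle covering $j$ squares of blocks and $j'$ other $O$'s changes $h$ by $-1+j+2j'$. Write the differential as $d_{-1}+d_0+d_1+\cdots$ accordingly. Then $d_{-1}$ is the differential of $\bigoplus_TG_T$, and $d_0$ induces $\partial+\sum U_i\gamma_i$ on its homology.

Let $\mc G'$ be spanned by everything with $h>0$ and the $d_{-1}$-cycles with $h=0$. Define $\mc G''$ in the same way using $d_{-1}$-boundaries. Both are subcomplexes. By Proposition \ref{torsionfree} and the finite filtration by $h$, the complexes $\mc G/\mc G'$ and $\mc G''$ are acyclic. So $\mc G\leftarrow\mc G'\to\mc G'/\mc G''$ are quasi-isomorphisms, and the last complex is the one in the theorem. All the identifications respect the gradings up to overall shifts.
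\end{proof}

\begin{proof}[Proof of Theorem \ref{minkowski}]
The first claim follows from Theorem \ref{positive} and Section \ref{sec2}. Both complexes are free, so we may set all $U_i=V_i=0$. Thus the complex $\wh C$ of \eqref{eq:hat} computes $\HFK$ of the mirror, which is dual to $\HFK(L)$. The point $X_{\mathbf 0}$ corresponds to the top term $\HFK(L,g)=\F[0]$ \cite[Proposition 3.4]{CH}, and this fixes the shifts.
\end{proof}

\section{The Lower Terms for Positive Braids}\label{sec4}
We return to the setting of Theorem \ref{main}. By Theorem \ref{minkowski}, $\HFK_{-m}(L,g-k)$ is dual to the degree $k$ part of $H_m(\wh C)$. We compute it by comparison with a complex that imposes only the local relations among monomials.

For each crossing, let $\mc K_v$ be the free complex over $\F[V_e:e\text{ an edge of }D]$ with generators $1$ in dimension $0$; $o_v,u_v,\delta_v$ in dimension $1$; and $\tau_v,\tau'_v$ in dimension $2$. Its differential is
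\begin{gather*}
\partial o_v=V_a+V_{b'},\qquad\partial u_v=V_b+V_{a'},\qquad\partial\delta_v=V_aV_b+V_{a'}V_{b'},\\
\partial\tau_v=V_au_v+V_{a'}o_v+\delta_v,\qquad\partial\tau'_v=V_bo_v+V_{b'}u_v+\delta_v.
\end{gather*}
We give $V_e,o_v,u_v$ degree one and $\delta_v,\tau_v,\tau'_v$ degree two. Let $\mc K=\bigotimes_v\mc K_v$. Send each monomial to its cube, and send every term involving $\delta,\tau$ or $\tau'$ to zero. This is a surjective chain map $\mc K\to C_*(X)$; let $\mc N$ be its kernel. All three complexes are free over $\F[V_1,\dots,V_l]$, and setting these variables to zero gives an exact sequence
\begin{equation}\label{eq:ses}
0\to\wh{\mc N}\to\wh{\mc K}\to\wh C\to0.
\end{equation}

Cancelling each $\delta_v$ against $\tau_v$ turns $\mc K$ into the Koszul complex of the elements $V_e+V_{e'}$, for consecutive edges $e,e'$ of $L$. These satisfy one linear relation for each component. Therefore
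\begin{equation}\label{eq:koszul}
\text{in degree $k$, \ $H_*(\wh{\mc K})$ is $\F^{\binom lk}$, lying in dimension $k$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(a)]
A cube of degree $k$ has dimension at most $k$, and $H_0(\wh C)$ is a quotient of $H_0(\wh{\mc K})$. This gives the statement about the support.

Let $Q$ be the degree $k$ part of $H_0(\wh{\mc N})$. For $k\ge2$, \eqref{eq:ses} and \eqref{eq:koszul} identify $H_1(\wh C)$ with $Q$. Since every braid generator occurs at least twice, for each $v$ some cycle contains $a_v$ but not $a'_v$. So $o_v$ and $u_v$ give different cubes, and $\mc N_1$ vanishes in degree one. For $k=1$ we thus get $\dim H_1(\wh C)=l+\dim Q$. It remains to prove that $\dim Q=t_k(D)$.
\smallskip

\noindent{\bf A presentation of $Q$:} For $W\subset C$, let $\In(W)$ and $\Out(W)$ be the products of the variables on the edges entering and leaving $W$. Put $g_W=\In(W)+\Out(W)$. This depends only on the partition defined by $W$, and its degree is the weight. By Lemma \ref{chips}, the $g_W$ generate the ideal $I=\mc N_0$.

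By Lemmas \ref{chips} and \ref{fence}, $\mc N_1$ is generated by the $\delta_v$, by $Io_v$ and $Iu_v$, and by the binomials that come from firing a set $W\not\ni v$ together with one end of the rung $v$. The boundaries of $Io_v$ and $Iu_v$, together with the $V_iI$, span $\mathfrak mI$, where $\mathfrak m$ is the ideal of all the variables. So $Q$ is the degree $k$ part of $I/\mathfrak mI$, modulo $\partial\delta_v=g_{\{v\}}$ and the boundaries of the binomials just described. Each of the latter has the form
\begin{equation}\label{eq:rel}
\partial(Au_v+Bo_v)=(AV_{a'}+BV_a)+(AV_b+BV_{b'})=\alpha\,g_W+\beta\,g_{W\cup v},
\end{equation}
where $A,B,\alpha,\beta$ are products of variables.
\smallskip

\noindent{\bf The upper bound:} Write $[W]\in Q$ for the class of $g_W$ if $W$ has weight $k$, and put $[W]=0$ if the weight is smaller. If $W$ is disconnected, it can be fired in pieces of smaller weight. So $[W]=0$ unless $W$ defines a belt. We claim that $[W]=[W\cup v]$ whenever both have weight at most $k$. This implies that non-taut belts vanish in $Q$, and that $\dim Q\le t_k(D)$.

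If no edge runs from $W$ to $v$, or none from $v$ to $W$, then $W\cup v$ can be fired as $W$ and $v$ in a suitable order. Hence $g_{W\cup v}=\alpha g_W+\beta g_{\{v\}}$, and the claim follows. The same applies with $W$ replaced by $W'=C-W-v$. Otherwise, $v$ has one incoming and one outgoing edge attached to each of $W$ and $W'$. If those attached to $W$ are $a,a'$ or $b,b'$, fire $W$ with the corresponding end of the rung. This gives \eqref{eq:rel} with $\alpha=\beta=1$.

In the remaining case, the edges to $W$ and $W'$ alternate around $v$. By planarity one of these sets, say $W$, is a union $W_1\sqcup W_2$ with no edges between the parts, where $v$ receives an edge from $W_1$ and sends one to $W_2$. Both parts have weight less than $k$, and $W\cup v$ can be fired in the order $W_1,v,W_2$. So $[W]=[W\cup v]=0$.
\smallskip

\noindent{\bf The lower bound:} Let $\{W,W'\}$ be a taut belt of weight $k$. Removing a source or sink of the subgraph spanned by $W$ does not increase the weight. By tautness it preserves the weight, so the other two edges at that vertex lie within $W$. Continue until no source or sink remains, and call the result the \emph{core} $W_0$. It is non-empty, it contains every cycle in $W$, and each of its vertices lies on a directed path between cycles. Define $W'_0\subset W'$ in the same way.

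The cores are strongly connected. Indeed, two disjoint cycles in $W$ bound an annulus, since both encircle the axis. The connected set $W'$ cannot lie in this annulus, as a cycle in $W'$ would then disconnect $W$. Since $D$ is strongly connected, the two cycles are joined in both directions by paths in the annulus, hence in $W$.

Following the removals of sources and sinks, the $k$ edges entering $W$ extend to $k$ edge-disjoint directed paths from $W'_0$ to $W_0$, each crossing the belt once. Likewise there is a path from $W_0$ to $W'_0$ crossing it once.

Let $f$ be the class of $\In(W)$. Any configuration in $f$ is obtained from $\In(W)$ by a firing function $h$, which is constant on each core because the cores carry no chips. Put $\phi=h(W_0)-h(W'_0)$. Each of the $k$ paths then carries $1-\phi$ chips, and the opposite path carries $\phi$. So $\phi\in\{0,1\}$. The $k$ paths carry all the chips if $\phi=0$ and none if $\phi=1$. In particular, configurations with different values of $\phi$ have no common factor.

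Extend $\phi$ by zero on the other classes to a linear functional $\phi_f$. We have just seen that it vanishes on $\mathfrak mI$, and $\phi_f(g_W)=1$. Its restriction to $I$ depends only on $f$, because the cores are the two components of the union of the cycles on which $f$ vanishes.

Suppose that $\phi_f(g_Y)=1$. Then $\In(Y)$ has class $f$, and we may assume that $Y$ contains $W_0$ and misses $W'_0$. Every cycle in $Y$ pairs to zero with $f$, so lies in $W_0$. Removing sources and sinks therefore reduces $Y$ to $W_0$. Both have weight $k$, so $Y$ is related to $W$ by weight-preserving moves.

Given an equivalence class of taut belts, sum $\phi_f$ over the distinct $f$ arising from it. The sum is $1$ on $g_Y$ exactly when $Y$ belongs to the class. It vanishes on $\mathfrak mI$, and on $g_{\{v\}}$ since $\{v\}$ is not taut. It vanishes on \eqref{eq:rel} in degree $k$, since if one of $W,W\cup v$ is in the class then so is the other. These sums are thus independent functionals on $Q$, and $\dim Q\ge t_k(D)$.
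\end{proof}

For the other two parts, filter $\mc K$ by the size of the set $T$ of crossings whose factor is $o,u,\tau$ or $\tau'$. By Lemma \ref{fence}, the associated graded complex has one summand for each cube $\square$ of $X$. Fix a configuration $f$ on $D^T$ representing $\square$. The summand is the cellular chain complex of the space $F_\square$ of real functions $h$ on the vertices of $D^T$ satisfying
\begin{equation}\label{eq:fiber}
\lceil h(\text{head of }e)\rceil\le\lfloor h(\text{tail of }e)\rfloor+f(e)\quad\text{for all }e,
\end{equation}
modulo integer constants. Indeed, the integer points are the configurations, and the factors $\delta,\tau,\tau'$ mark the vertices at which $h$ is not an integer. The associated graded complex of $\mc N$ is the sum of the reduced chain complexes of the $F_\square$.

\begin{lemma}\label{fiber}
If $\square$ has degree less than $n$, then each component of $F_\square$ is contractible. If moreover $F_\square$ is disconnected, there is a hoop meeting only rungs in $T$, and a configuration in $F_\square$ with a chip on every edge crossing this hoop in one of the two directions.
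\end{lemma}
\begin{proof}
Some Seifert circle $Z_0$ carries no chips. By \eqref{eq:fiber}, $h$ is an integer constant on $Z_0$, which we normalize to be $0$. Then $F_\square$ is a compact set of functions closed under pointwise maximum and minimum. By continuity, so is each component. A component thus has a least and a greatest element. If $h_t$ is a path from the first to the second, then $h\mapsto\max(h,h_t)$ contracts the component.

If $F_\square$ is disconnected, taking minima shows that there are integer points $h\le h'$ in different components. Choose them with $\sum(h'-h)$ least, and let $W$ be the set where $h'-h$ is maximal. In the configuration given by $h$, every edge entering $W$ has a chip. By minimality no single vertex of $W$ can be fired. So each has an empty incoming edge from $W$, and $W$ contains a cycle $Z$ without chips. This cycle is not a rung, so it encircles the axis. As $W$ misses $Z_0$, some boundary component of a neighborhood of the subgraph spanned by $W$ separates $Z$ from $Z_0$. This is the required hoop.
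\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The weight of a hoop is the number of edges crossing it in either given direction. So by Lemma \ref{fiber}, every $F_\square$ of degree less than $r(D)$ is contractible. Then $\mc N$, and hence $\wh{\mc N}$, is acyclic in these degrees. Apply \eqref{eq:ses} and \eqref{eq:koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By (a), only Maslov grading $-2$ remains.
\smallskip

\noindent{\bf Reduction to prime links:} The prime factors of $L$ are positive braid links \cite{Cromwell}. Present a prime one on the fewest possible strands. A hoop of weight one would display it as a connected sum of two closed positive braids on fewer strands. One of these would be trivial, contradicting minimality. So $r\ge2$, and (b) gives its next-to-top term.

The numbers of components $l_i$ of the factors sum to $p(L)+|L|-1$, and
\[\textstyle\sum_i\binom{l_i}2+\sum_{i<j}l_il_j=\binom{\sum l_i}{2}.\]
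By the connected sum formula \cite{OSknot}, it suffices to treat prime links. The links $T(2,m)$ are alternating, so for them the claim is read off from the Alexander polynomial \cite{OSalt,OSlink}.

Assume, then, that $L$ is prime and that $n\ge3$ is minimal. By \eqref{eq:ses} and \eqref{eq:koszul}, it suffices to show that $H_1(\wh{\mc N})=H_2(\wh{\mc N})=0$ in degree two. Since $\mc N$ is acyclic in lower degrees, we may drop the hat. By Lemma \ref{fiber}, the homology is that of a complex $\mc C$ with
\[\textstyle\mc C_j=\bigoplus\widetilde H_0(F_\square),\]
the sum running over the $j$-dimensional cubes of degree two.
\smallskip

\noindent{\bf Generators:} A hoop of weight two gives two equivalent configurations, on the edges crossing it inwards and outwards. They lie in different components of $F_\square$. Indeed, the first and last circles carry no chips, so the difference of the values of $h$ on them is locally constant. Hence their sum is a non-zero element of $\mc C$. By \eqref{eq:rel}, its boundary is the sum of the curves obtained by pushing the hoop off one of its rungs, to either side.

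In degree one each $F_\square$ is a point, so distinct equivalent monomials of degree two have no common factor. For $\dim\square>0$, the space $F_\square$ therefore has at most two vertices. By Lemma \ref{fiber}, $\mc C_1$ and $\mc C_2$ have bases given by the hoops of weight two through one and two rungs.

Call the annulus between circles $i$ and $i+1$ \emph{column} $i$. Then $\mc C_2$ has one generator for each column with exactly two rungs. A generator of $\mc C_1$ meets a rung $v$ in column $i$ and meets a circle $j$ twice, where $2\le j\le n-1$ and $i\in\{j-1,j\}$. We say it lies in \emph{slot} $(i,j)$.

Let $\beta_j$ be the cyclic word formed by the letters $\sigma_{j-1},\sigma_j$ of the braid. It has at least four syllables, because $r(D)\ge2$. A generator as above exists exactly when $\beta_j$ has four syllables and $v$ is a syllable by itself, and it is then unique. So a slot has at most two generators, and it has two exactly when its column has two rungs. The boundary of the generator of $\mc C_2$ for such a column is the sum of all generators in the slots of that column. In particular, $H_2(\mc C)=0$.

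The boundary of a generator in slot $(i,j)$ has two terms. One is the hoop $\alpha_j$ meeting circle $j$ at the four places between syllables; both its chips are on circle $j$. The other has one chip on each of the circles $i$ and $i+1$, and is a hoop if $2\le i\le n-2$. The number of chips on a circle depends only on the cube, so terms can cancel only if these numbers agree.
\smallskip

\noindent{\bf Vanishing of $H_1(\mc C)$:} Order the slots as $(1,2),(2,2),(2,3),\dots,(n-1,n-1)$, and let $\xi\in\mc C_1$ satisfy $\partial\xi=0$. After adding boundaries, $\xi$ has at most one generator in the first slot of each column. Suppose that $\xi\ne0$, and consider the first slot it meets.

\emph{Case 1: the slot is $(j,j)$.} Then $\alpha_j$ appears exactly once in $\partial\xi$, which is impossible.

\emph{Case 2: the slot is $(i,i+1)$ with $i\ge2$.} The terms of $\partial\xi$ with a chip on each of the circles $i,i+1$ come only from this slot, and each is non-zero. So there are two of them, and column $i$ has just two rungs $v,v'$. They lie over the opposite corners $f+z_v$ and $f+z_{v'}$ of a square. As $\beta_i$ has four syllables, some cycle follows circle $i$ past $v$ and avoids $v'$ by a detour along circle $i-1$. This cycle distinguishes $z_v$ from $z_{v'}$, so the terms do not cancel.

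\emph{Case 3: the slot is $(1,2)$.} Then $\alpha_2$ must be cancelled by a generator in slot $(2,2)$. So the four syllables of $\beta_2$ include a single $\sigma_1$ and a single $\sigma_2$. After conjugation and commutations, all the letters $\sigma_1$ of the braid lie in a subword $\sigma_1\sigma_2\sigma_1^m$ or $\sigma_1^m\sigma_2\sigma_1$. Rewrite it as $\sigma_2^m\sigma_1\sigma_2$ or $\sigma_2\sigma_1\sigma_2^m$. Now $\sigma_1$ occurs once and the braid destabilizes, contradicting the minimality of $n$.
\end{proof}

\section{Further Questions}\label{sec5}
Theorem \ref{minkowski} determines every group $\HFK_m(L,g-k)$, but we have not evaluated it in closed form when $-k\le m\le-2$ and $k\ge\max(3,r(D))$. The other edge of the support seems the natural place to continue.

\begin{question}
For a prime positive braid knot other than a $(2,m)$ torus knot, does $\HFK_{-k}(K,g-k)$ vanish for all $2\le k\le2g-2$?
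\end{question}

\noindent An affirmative answer for $k=3$, with Theorem \ref{main}(a) and the Alexander polynomial, would give a closed formula for $\HFK(K,g-3)$.

Taut belts of weight one are connected sum decompositions. The invariance of $t_k(D)$ suggests a similar interpretation in higher weight.

\begin{question}
Do the classes of taut belts of weight $k$ correspond to isotopy classes of essential spheres of some intrinsic type meeting $L$ in $2k$ points?
\end{question}

Finally, \eqref{eq:CH} implies that the monodromy of a prime positive braid knot can be made fixed-point free \cite[Corollary 1.2]{CH}. Theorem \ref{main}(b) suggests an extension.

\begin{question}
Is the monodromy of a positive braid knot freely isotopic to a map with no periodic points of period less than $r(D)$?
\end{question}

\end{document}
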